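# ABNORMAL OCCUPATION NEAR PION CONDENSATION: EXACT RESULTS FOR THE GROUND STATE

Claude

*Autonomous unpublished manuscript*

## 1. INTRODUCTION

We prove that the hollow Fermi sea proposed by Clark, Khodel, and Zverev [1] for neutron matter near pion condensation is, in a definite range of parameters, the absolute energy minimum of their model. Its threshold is found in closed form in the limit of a narrow soft-mode peak. We also prove that a spherical bubble can be born continuously only at the center of the Fermi sphere, and that the isotropic picture cannot persist up to the critical point. If the critical wave number $k_c$ is below $2p_F$, every ground state near that point breaks rotational symmetry, and the limiting Fermi sea has at least $(2p_F/k_c)^3$ separate pieces.

Multiply connected Fermi seas were studied by de Llano and Vary [2]. In Refs. [1,3] their onset in neutron matter was located numerically from a necessary stability condition. Baldo *et al.* [4] constructed a phase diagram of concentric sheets. In it the bubble is born away from the origin for $k_c\gtrsim p_F$, and its birth coincides with a divergence of the effective mass at $k_c\simeq1.14p_F$. Pankratov, Baldo, and Zverev [5] later found a first-order transition for $k_c\gtrsim p_F$. All these calculations are confined to isotropic distributions.

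Anisotropic states have been considered in related models. Quintanilla and Schofield [6] compared Pomeranchuk and topological instabilities for forces peaked in coordinate space. Closest to our subject is a numerical study in two dimensions [7], with an interaction peaked at momentum transfer $q_0$. It found broken rotational symmetry, including hole pockets at radius $p_F-q_0$. The rigorous Hartree–Fock analysis of Ref. [8] concerns exchange kernels of the opposite sign. We know of no earlier proof that identifies a rearranged ground state of the present model.

## 2. THE REARRANGEMENT AS A MINIMUM PROBLEM

The spectrum of Ref. [1], built on Dyugaev's propagator [9], is

$$
\varepsilon({\bf p})={p^2\over2M_r^*}+{1\over2}\int{n({\bf p}')\over\beta^2+\gamma^2(|{\bf p}-{\bf p}'|^2/k_c^2-1)^2}\,{d^3p'\over(2\pi)^3},\tag{1}
$$

and pion condensation corresponds to $\beta=0$. We measure momenta in units of $p_F$ and energies in units of $p_F^2/M_r^*$, and put

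$$
k={k_c\over p_F},\qquad \eta={\beta\over\gamma},\qquad G={M_r^*k_c^2\over16\pi\beta\gamma p_F}.
$$

Then (1) is the functional derivative of

$$
E[n]=\int{p^2\over2}\,n\,d^3p+{1\over2}\iint w({\bf p}-{\bf p}')\,n({\bf p})n({\bf p}')\,d^3p\,d^3p',\tag{2}
$$

where

$$
w(q)={G\over\pi k^2}\,L\!\left({q^2\over k^2}-1\right),\qquad L(t)={\eta\over\pi(\eta^2+t^2)}.
$$

A *ground state* minimizes $E$ among all $0\le n\le1$, isotropic or not, with $N[n]\equiv\int n\,d^3p=4\pi/3$.

For $\beta>0$, ground states exist, and so do minimizers of $E-\mu N$. Indeed, a sequence of bounded kinetic energy has a subsequence that converges weakly without loss of particles, and the interaction term is continuous along it. A minimizer also minimizes the linearized functional. It is therefore *self-consistent*: with $\xi=p^2/2+w*n-\mu$, one has $n=1$ where $\xi<0$ and $n=0$ where $\xi>0$.

No minimizer has fractional occupation (cf. Ref. [10]). Suppose that $\delta<n<1-\delta$ on a set of positive measure. Choose subsets $S_1,S_2$ of equal volume, concentrated near two density points of this set at a distance $0<q<k$, and put $g=\delta(1_{S_1}-1_{S_2})$. Since $w(q)>w(0)$,

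$$
E[n+g]+E[n-g]-2E[n]=\iint w\,g\,g<0,
$$

which contradicts minimality. This argument also applies at $\beta=0$.

For isotropic $n$, angular integration gives

$$
F(r)\equiv r\xi(r)={r^3\over2}-\mu r+G\int_0^\infty\kappa(r,s)\,n(s)\,s\,ds,\qquad \kappa=\int_{t_-}^{t_+}L(t)\,dt,\tag{3}
$$

with $t_\pm=(r\pm s)^2/k^2-1$. Note that $0\le\kappa\le1$. A radius at which $\xi$ changes sign will be called a *sheet*.

We shall establish three results.

**(i) The bubble as a ground state.** Let $0.9\le k<1$ and

$$
G_B={2-k\over2+k}.
$$

There is a number $G_H\in(G_B,0.4)$ with the following property. For each $0<G\le0.4$ other than $G_B$ and $G_H$, and all sufficiently small $\eta>0$, the ground state is unique and isotropic. For $G<G_B$ it is the Fermi sphere. For $G>G_B$ it is a ball of radius $R$ with a void $a<p<b$. The void is a shell ($a>0$) for $G<G_H$ and a central hole ($a=0$) for $G>G_H$. As $\eta\to0$, the radii tend to the solution of

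$$
\begin{gathered}
2\mu=R^2+G\,{R^2-b^2\over R},\qquad b^3-2\mu b+G\,[R^2-(k-b)^2]=0,\\
a^2=\max(2\mu-4kG,\,0),\qquad R^3-b^3+a^3=1,
\end{gathered}\tag{4}
$$

with $1<R<1.001$ and $R-k<b<0.12$.

**(ii) Stability of spherical sheets.** For all $k,\eta,G>0$, each sheet $r$ of an isotropic ground state obeys $|\xi'(r)|\ge G\Lambda(r)$, where the function $\Lambda$, defined in Sec. 4, is strictly positive. Moreover, suppose that isotropic ground states other than the Fermi sphere converge to it in $L^1$ as the parameters approach a point with $\beta>0$. Then $\xi(0)=0$ at that point.

**(iii) Fragmentation.** Fix $k<2$ and let $\beta\to0$ at fixed $\gamma$, so that $G\eta$ is constant. The ground-state energy stays bounded, whereas for $\eta\le3/4$ every isotropic distribution has

$$
E\ge\pi\nu^{7/5}(kG/16)^{2/5}\propto\beta^{-2/5},\qquad \nu={1\over3}\left(1-{k^3\over8}\right).\tag{5}
$$

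Hence no ground state is isotropic for small $\beta$. Every sequence of ground states with $\beta\to0$ has a subsequence converging in $L^1$ to the indicator of a set $\Omega$ in which no two points are at distance $k$. This set has at least $8/k^3$ connected components. For $k>2$ and small $G\eta$, in contrast, the Fermi sphere is the ground state for every $\beta$.

## 3. THE BUBBLE AS A GROUND STATE

It suffices to treat $1/3\le G\le0.4$. Indeed, $G_B>1/3$, the energy is affine in $G$ at fixed $\eta$, and the Fermi sphere is the only minimizer at $G=0$. Its unique minimality at $G=1/3$ thus extends to all smaller $G$.

*The limiting solution.* As $\eta\to0$, the kernel $\kappa$ tends to the indicator $\chi$ of the region $|r-s|<k<r+s$, locally uniformly away from its boundary. Equation (3) becomes

$$
F(r)={r^3\over2}-\mu r+G\int_{|r-k|}^{r+k}n(s)\,s\,ds.\tag{6}
$$

(An attractive interaction of this $\delta$-shell form was used in Ref. [11].)

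Let $n_0$ occupy $(0,a)\cup(b,R)$. Put $c=R-k$, and consider the range $1\le R\le1.001$, $a\le c\le b\le0.12$. The Fermi sphere is the case $R=1$, $a=b=c$. The condition $F(R)=0$ is the first of Eqs. (4), which we use to define $\mu$. It gives

$$
2\mu\ge1+0.9856\,G,\qquad \mu\le0.7013,\qquad \mu-kG\ge0.297 .
$$

With $\sigma=2\mu-4kG$, Eq. (6) yields

$$
\begin{aligned}
2F(r)&=r(r^2-\sigma), && r\le c,\\
2F(r)&\le r^3-2\mu r+G\,[R^2-(k-r)^2], && c\le r\le0.9,
\end{aligned}\tag{7}
$$

with equality in the second line for $r\le0.22$. Since $R^2\le1.0021$ and $k\ge0.9$, the right side of that line is at most $r^3-r+G(0.1921+0.8144r-r^2)$. The parenthesis is positive on $[0.12,0.9]$, so on this interval

$$
-F(r)\ge\psi(r)\equiv\tfrac12\left(-r^3+0.4r^2+0.674r-0.077\right).\tag{8}
$$

The polynomial $\psi$ is positive at $0.12$, and is concave and positive on $[0.22,0.9]$.

Let $Q(b)=2F(b)$ be the left side of the second of Eqs. (4), with $\mu$ eliminated. Then $Q(0.12)<0$ by (8), while

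$$
Q'(b)=3b^2(1+G/R)-R(R+G)+2G(k-b)<-\tfrac12,
$$

$$
Q(c)=c\,(c^2-\sigma|_{b=c})={ck(2R+k)\over R}\left[G-{R(2R-k)\over2R+k}\right].\tag{9}
$$

The last fraction increases with $R$ and equals $G_B$ at $R=1$.

For $G<G_B$ we take $n_0$ to be the Fermi sphere; then $\sigma>c^2$.

For $G>G_B$ we first fix $R$. If $Q(c)>0$, let $b$ be the unique root of $Q$ in $(c,0.12)$, and let $a^2=\max(\sigma,0)$. Since $\sigma$ decreases with $b$, we have $a<c$. If $Q(c)\le0$, put $a=b=c$. The function $R^3-b^3+a^3-1$ so defined is continuous in $R$, negative at $R=1$, and positive at $R=1.001$. At a zero we obtain a solution of (4) with $a<c<b$. For the moment we assume that $\sigma\ne0$.

For $r>c$, Eq. (6) gives $F'=\frac32r^2-\mu+G(k-r)\,n_0(|k-r|)$. Therefore

$$
\begin{aligned}
{F'\over r}&\ge1.5r-{0.3413\over r}-0.4>\begin{cases}0.57,&r\ge0.9,\\0.75,&r\ge1,\end{cases}\\
-{F'\over r}&\ge{0.297\over r}+{1\over3}-1.5r>\begin{cases}1.35,&c<r\le0.22,\\2.6,&c<r\le0.12.\end{cases}
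\end{aligned}\tag{10}
$$

By (7), (8), and (10), $F$ is negative on the occupied intervals and positive on the empty ones. Its zeros at the sheets are simple, and $\xi(0)=-\sigma/2\ne0$.

*Continuation to $\eta>0$.* Regard the sheet radii $r_i$ and $\mu$ as unknowns, subject to $F(r_i)=0$ and $N=4\pi/3$. No pair of sheets lies on the boundary of the region defining $\chi$. Also,

$$
\partial_r\kappa={2\over k^2}\left[(r+s)L(t_+)-(r-s)L(t_-)\right]
$$

is an approximate sum of $\delta$ functions at $s=|r-k|$ and $s=r+k$. For $r$ near a sheet, $n_0$ is continuous at these points. The equations therefore converge with their first derivatives as $\eta\to0$, uniformly near the limiting solution.

Let $u_i/r_i$ be the displacement of sheet $i$ toward its empty side. The linearized limiting equations are

$$
{|F'(r_i)|\over r_i}\,u_i+G\sum_j\chi(r_i,r_j)\,u_j=r_i\,\delta\mu,\qquad\sum_ir_iu_i=0 .
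$$

The matrix on the left is positive definite. Its only off-diagonal element, $G\le0.4$, joins $b$ and $R$, whose diagonal elements exceed $2.6$ and $0.75$. Multiplying by $u_i$ and summing gives $u=0$, and then $\delta\mu=0$.

The Jacobian is thus nonsingular, and a nearby solution $n_\eta,\mu_\eta$ exists for small $\eta$. Its function $F_\eta$ tends to $F$ uniformly on bounded intervals, and $F_\eta'\to F'$ uniformly near the sheets. Near the origin $\xi_\eta\to\xi$ uniformly, because the sphere of radius $k$ lies inside the occupied region. Hence $n_\eta$ is self-consistent.

*Comparison with arbitrary states.* We now show that $n_\eta$ is the only self-consistent distribution at chemical potential $\mu_\eta$. The method retains only the coupling between particles and holes, in the spirit of roof duality in discrete optimization [12].

Let $n$ be any such distribution, of any shape or density. Let $H$ consist of the radii occupied in $n_\eta$ at which the spectrum of $n$ is $\ge0$ in some direction. Let $A$ consist of the radii empty in $n_\eta$ at which it is $\le0$ in some direction. These sets are bounded, and $-1_H\le n-n_\eta\le1_A$. Since $w\ge0$,

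$$
|F_\eta(r)|\le G\int_A\kappa(r,s)\,s\,ds\quad(r\in H),\qquad
|F_\eta(r)|\le G\int_H\kappa(r,s)\,s\,ds\quad(r\in A).\tag{11}
$$

With $m(S)=G\int_Sr\,dr$, the right sides are at most $m(A)$ and $m(H)$.

Suppose that distributions $n\ne n_\eta$ exist along a sequence $\eta_j\to0$, with associated sets $H_j,A_j$. From now on, let $H$ and $A$ consist of the radii belonging to infinitely many $H_j$ and $A_j$, respectively. By Fatou's lemma they obey (11) with $F$ and $\chi$ in place of $F_\eta$ and $\kappa$. We claim that both are null.

By (10), the part of $A$ beyond $R$ has measure at most $(G/0.75)\,m(H)\le0.534\,m(H)$. The whole void has measure less than $0.003$. Thus

$$
m(A)\le0.534\,m(H)+0.003 .
$$

By (8) and concavity, $H$ misses any subinterval of $[0.22,0.9]$ at both ends of which $\psi>m(A)$. Starting from $m(H)\le GR^2/2$, we apply these two facts three times.

| Bound on $m(H)$ | Bound on $m(A)$ | Interval missed by $H$ | $\psi$ at its ends exceeds |
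|---|---|---|---|
| 0.201 | 0.111 | [0.47, 0.77] | 0.1121, 0.1113 |
| 0.127 | 0.071 | [0.32, 0.88] | 0.0734, 0.0722 |
| 0.067 | 0.039 | [0.22, 0.90] | 0.0399, 0.0622 |

The core $r<a$ is not coupled by $\chi$ to any empty radius, so it contributes nothing to $m(H)$. Put $T=m(A)$. By (10), the part of $H$ in $[b,0.22]$ has measure at most $0.297T$. The part in $[0.9,R]$ lies in an interval $[R-\delta,R]\subset[0.9,R]$ of measure at most $0.702T$. Hence

$$
m(H)\le T,\qquad G\delta\le0.78T .
$$

The parts of $A$ in $(R,\infty)$ and $(c,b)$ have measures at most $0.534T$ and $0.154T$, again by (10). A point $r\in A\cap(a,c)$ has $F>0$, so it must be coupled to $H$. This requires $r+k>R-\delta$, that is, $r>c-\delta$. Such points contribute at most $Gc\delta\le0.079T$. Altogether $T\le0.767T$, which proves the claim.

It follows that $T_j=\max\{m(H_j),m(A_j)\}\to0$. By (11), $H_j$ and $A_j$ then shrink onto the sheets and the origin. Their measures can be estimated near each of these points:

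- Near $R$ and $b$, the slopes (10) bound the total contribution to either measure by $(0.534+0.154)T_j$.
- Near a sheet $a>0$, the slope is nonzero and the coupling $\kappa$ to all these neighborhoods tends to zero. The contribution is $o(T_j)$.
- Near the origin, $|F_\eta|\ge{\rm const}\cdot r$, and the contribution is $O(T_j^2)$.

Thus $T_j\le[0.688+o(1)]T_j$, so $T_j=0$ for large $j$. This contradicts $n\ne n_\eta$.

A minimizer of $E-\mu_\eta N$ exists and is self-consistent, so it equals $n_\eta$. Since $n_\eta$ has the prescribed density, it is the unique ground state.

*The two bubble phases.* If $\sigma=0$, Eqs. (4) reduce to

$$
R^3=1+b^3,\qquad G={R^2\over4k-R+b^2/R},\qquad (k+b)^2-R^2-{b^3\over G}=0 .
$$

The last left side, as a function of $b\in[0,0.12]$, has derivative greater than $1.6$. Hence $\sigma=0$ occurs for at most one value of $G$. At every other value the solution of (4) is unique, by uniqueness of the ground state, and so depends continuously on $G$.

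As $G\downarrow G_B$, Eq. (9) forces $R\to1$, $b\to1-k$, and $\sigma\to(1-k)^2>0$. At $G=0.4$ we have $\sigma\le1.0021-0.4(3.6-1.001)<0$. So $\sigma$ changes sign exactly once, at a value $G_H$. This proves (i).

In the original units, the limiting threshold and the momentum at which the bubble opens are

$$
\beta_B={M_r^*k_c^2\over16\pi\gamma p_F}\,{2p_F+k_c\over2p_F-k_c},\qquad p_0=p_F-k_c .
$$

## 4. STABILITY OF SPHERICAL SHEETS

We now allow arbitrary $k,\eta,G>0$ and apply Pomeranchuk's test [13] to one sheet at a time. Instabilities of thin Fermi shells are known in other settings [14]. The point here is that the kernel $w$ supplies a negative harmonic at every radius.

The spectrum is real analytic and positive at large $p$, so an isotropic ground state has finitely many sheets. Deform the sheet of radius $r$ into $\tilde r^3=r^3+3sY$, where $Y$ is a real normalized spherical harmonic of degree $l\ge1$. This conserves $N$. By the addition theorem, the energy changes by

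$$
{s^2\over2r^2}\left[\,|\xi'(r)|+Gf_l(r)\,\right]+o(s^2),\qquad
f_l(r)=\int_{-1}^{4r^2/k^2-1}L(t)\,P_l\!\left(1-{k^2(1+t)\over2r^2}\right)dt .
$$

A ground state must therefore satisfy

$$
|\xi'(r)|\ge G\Lambda(r),\qquad\Lambda(r)\equiv\sup_{l\ge1}\,[-f_l(r)].\tag{12}
$$

To see that $\Lambda>0$, let $\theta$ be the angle between two momenta on the sheet. The kernel is a positive multiple of ${\rm Im}\,(z-\cos\theta)^{-1}$, with $z=1-k^2(1+i\eta)/2r^2$. Write $z=(\zeta+\zeta^{-1})/2$ with $|\zeta|<1$. Then $\zeta$ is not real, and

$$
{1\over z-\cos\theta}=C\Big(1+2\sum_{j\ge1}\zeta^j\cos j\theta\Big),\qquad C\ne0 .
$$

Because $\arg\zeta$ is not a multiple of $\pi$, the coefficient ${\rm Im}(C\zeta^j)$ is negative for infinitely many $j$. But every $P_l(\cos\theta)$ has nonnegative cosine coefficients, and the Legendre series of the kernel converges uniformly. Hence $f_l(r)<0$ for some $l\ge1$.

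As a supremum of continuous functions, $\Lambda$ is lower semicontinuous in $(r,k,\eta)$. It thus has a positive lower bound on compact sets. In particular, the effective mass $r/|\xi'(r)|$ cannot diverge on a sheet of finite nonzero radius while $\beta$ stays positive.

Let $r_1<r_2$ be adjacent sheets and $K=\sup|\xi''|$. This quantity is bounded, locally uniformly in the parameters, because $w$ has bounded second derivatives. Rolle's theorem gives $|\xi'(r_1)|\le K(r_2-r_1)$, so that

$$
r_2-r_1\ge G\Lambda(r_1)/K.\tag{13}
$$

Now let isotropic ground states other than the Fermi sphere converge to it. Each has at least two sheets, and their spectra converge uniformly to that of the sphere. If $\xi(0)\ne0$ in the limit, all the sheets remain in a compact subinterval of $(0,\infty)$. By (13) they stay apart, so the limit has at least two sheets. This contradiction proves (ii).

Consequently, when the first extra root of $\xi$ appears only at $p_0>0$, the ground state must jump or lose its rotational symmetry no later than that point. This applies to parameter set (c) of Ref. [1] and to the off-center bubbles of Ref. [4]. There is no conflict with (i), where $G$ is fixed away from $G_B$ before $\eta$ is made small.

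For $k>1$ the effect is large. On the Fermi sphere $\xi'(1)=1-Gf_1(1)$, and $f_l(1)\to P_l(1-k^2/2)$ as $\eta\to0$. For $k^2<8/3$, the $l=2$ condition therefore fails when

$$
G>{8\over k^2(8-3k^2)} .
$$

On the other hand, Eq. (6) gives $2F=(r-1)[r^2+r-G(r+1-k^2)]$ for $|r-k|<1$, and $\xi=r^2/2-\mu$ elsewhere. No extra root appears until $G=(k+\sqrt{k^2-1})^2$. At the values $k=1.05$, $1.14$, and $1.2$ used in Ref. [4], the first threshold is $1.55$, $1.50$, and $1.51$. The second is $1.88$, $2.85$, and $3.47$.

## 5. FRAGMENTATION AT THE CRITICAL POINT

Fix $k<2$ and $G\eta$, and write $E_\beta$ for the functional (2). As $\beta\downarrow0$, the kernel increases to

$$
w_0(q)={G\eta\over\pi^2k^2}\left({q^2\over k^2}-1\right)^{-2},
$$

which is not integrable across $q=k$. Nevertheless $e_0=\inf E_0$ is finite. One may fill finitely many balls of diameter less than $k/2$, separated by more than $2k$. Every ground-state energy is at most $e_0$.

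Next let $n$ be isotropic, with energy $E$. We have $\int_{k/2}^\infty r^2n\,dr\ge\nu$. Put $\ell^2=E/\pi\nu$. The kinetic bound $2\pi\int r^4n\,dr\le E$ gives $\int_\ell^\infty r^2n\,dr\le\nu/2$, and hence

$$
\int_{k/2}^{\ell}r\,n\,dr\ge{\nu\over2\ell}.
$$

Divide $(k/2,\ell)$ into at most $2\ell/k$ intervals of length at most $k/2$. For $r,s$ in the same interval, $t_+\ge0$ and $t_-\le-3/4$. Thus $\kappa\ge1/4$ when $\eta\le3/4$. By the Schwarz inequality,

$$
E\ge2\pi G\iint\kappa(r,s)\,n(r)n(s)\,rs\,dr\,ds\ge{\pi G\over2}\,{k\over2\ell}\left({\nu\over2\ell}\right)^2 .
$$

Substitution for $\ell$ gives (5). Once the right side of (5) exceeds $e_0$, no ground state is isotropic.

Now take ground states $n_\beta$ along a sequence $\beta\to0$. Their kinetic energies are bounded, so a subsequence converges weakly to some $n$ with the same density. For each fixed $\beta'>0$, monotonicity in $\beta$ gives

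$$
E_{\beta'}[n]\le\liminf E_{\beta'}[n_\beta]\le\liminf E_\beta[n_\beta]\le e_0 .
$$

Letting $\beta'\downarrow0$ shows that $n$ minimizes $E_0$. By Sec. 2, $n=1_\Omega$, where we take $\Omega$ to be the set of its density points. The convergence is strong, since $\|n_\beta-1_\Omega\|_1=2\int_\Omega(1-n_\beta)\,d^3p\to0$.

The overlap volume $V({\bf q})=|\Omega\cap(\Omega+{\bf q})|$ is continuous, and $\int w_0V\,d^3q$ is finite. Hence $V$ vanishes on the whole sphere $q=k$. But $V({\bf p}-{\bf p}')>0$ for any two density points ${\bf p},{\bf p}'$. No two points of $\Omega$ are therefore at distance $k$. The limiting Fermi sea is a distance-avoiding set of the kind studied in combinatorial geometry [15].

A connected set of diameter greater than $k$ contains two points at distance exactly $k$. So each component of $\Omega$ has diameter at most $k$. By the isodiametric inequality, its volume is at most $\pi k^3/6$. Since $|\Omega|=4\pi/3$, there are at least $8/k^3$ components. For $k_c=0.9p_F$ this means at least eleven.

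Finally, let $k>2$. Replace $w$ by $\min\{w,w_0(2)\}$. This leaves the energy of the Fermi sphere unchanged and raises no other energy. The new kernel and its gradient are $O(G\eta)$, uniformly in $\beta$. For small $G\eta$, the spectrum of the sphere then has the correct sign and obeys $|\xi|\ge|p-1|/4$.

For any admissible change $\delta n$, the first-order energy change is thus at least ${\rm const}\cdot\|\delta n\|_1^2$. The second-order change is $O(G\eta)\|\delta n\|_1^2$. The sphere is therefore the unique ground state when $G\eta$ is small, and (iii) is proved.

## 6. CONCLUSIONS

The bubble rearrangement of Ref. [1] is a true ground-state phenomenon of the model. For a narrow peak and $0.9p_F\le k_c<p_F$, the Fermi sphere gives way to a three-sheet state and then to a hollow sphere, each of which beats every anisotropic competitor. The isotropic description fails, however, for continuous transitions away from the origin. It also fails throughout a neighborhood of the critical point whenever $k_c<2p_F$.

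Result (i) requires small $\beta/\gamma$, with no explicit bound, and we do not claim it for the values $0.29$–$0.40$ used in Ref. [1]. Results (ii) and (iii) hold for every $\gamma$. We have not determined the ground state between the hollow phase and the critical region, nor decided whether the first-order transition of Ref. [5] survives anisotropic competition. All statements concern the functional (2), which omits pairing, spin textures, and the feedback of the rearrangement on the soft mode discussed in Ref. [4].

## REFERENCES

[1] J. W. Clark, V. A. Khodel, and M. V. Zverev, *Abnormal Occupation Revisited*, arXiv:cond-mat/0109296.

[2] M. de Llano and J. P. Vary, *Phys. Rev. C* **19**, 1083 (1979).

[3] D. N. Voskresensky, V. A. Khodel, M. V. Zverev, and J. W. Clark, *Ap. J.* **533**, L127 (2000).

[4] M. Baldo, V. V. Borisov, J. W. Clark, V. A. Khodel, and M. V. Zverev, *J. Phys.: Condens. Matter* **16**, 6431 (2004).

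[5] S. S. Pankratov, M. Baldo, and M. V. Zverev, arXiv:1208.3888.

[6] J. Quintanilla and A. J. Schofield, *Phys. Rev. B* **74**, 115126 (2006).

[7] S. S. Pankratov, M. Baldo, and M. V. Zverev, *Pis'ma Zh. Eksp. Teor. Fiz.* **106**, 689 (2017).

[8] D. Gontier and M. Lewin, arXiv:1812.07679.

[9] A. M. Dyugaev, *Sov. Phys. JETP* **43**, 1247 (1976).

[10] P. Nozières, *J. Phys. I France* **2**, 443 (1992); M. V. Zverev and M. Baldo, *JETP* **87**, 1129 (1998).

[11] S. S. Pankratov, M. V. Zverev, and M. Baldo, *JETP Lett.* **93**, 591 (2011).

[12] P. L. Hammer, P. Hansen, and B. Simeone, *Math. Programming* **28**, 121 (1984).

[13] I. Ya. Pomeranchuk, *Sov. Phys. JETP* **8**, 361 (1959).

[14] K. Yang and S. Sachdev, arXiv:cond-mat/0511641; E. Berg, M. S. Rudner, and S. A. Kivelson, *Phys. Rev. B* **85**, 035116 (2012).

[15] D. G. Larman and C. A. Rogers, *Mathematika* **19**, 1 (1972).
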